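# Quantum parafermions without the coproduct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong proved that the simple quantum affine vertex algebra contains a quantization of the parafermion vertex algebra and a quantum lattice vertex algebra, and that these two subalgebras are commutants of each other. We give a short proof that works at a fixed level and for all simple Lie algebras at once. Its main step is one lowering formula, derived directly from the defining relations. The formula also corrects the normalizing constant in the lattice embedding.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra, $Q_L$ its long root lattice, and $\ell$ a positive integer. The parafermion vertex algebra $\bar K$ is the commutant of the Cartan currents in the simple affine vertex algebra $\bar L$ of level $\ell$. Generators of $\bar K$ were found in [DW1, DR]. By [DW2], $\bar K$ and the lattice vertex algebra $V_{\sqrt\ell Q_L}$ are mutual commutants. Kong [K] proved the quantum version of these results, which is Theorem 1 below.

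The hard part is the embedding of the quantum lattice vertex algebra, and the only proof I know is the one in [K]. It reduces to $\mathfrak{sl}_2$, identifies the level one algebra with a quantum lattice algebra, and inducts on the level. It uses the twisted tensor products and coproduct of [K2], the universal property proved in [K3], and twenty-one further lemmas and propositions [K, §6]. The earlier difference equations of Ding and Feigin [DF] for $U_q(\widehat{\mathfrak{sl}}_2)$ were also obtained from a coproduct.

**What is new.**

1. We use no coproduct, twisted tensor product, level one realization or universal property. They are replaced by Proposition 6, a current version of the identity $ef^nv=[n][k-n+1]f^{n-1}v$. It gives both the differential equation and the normalization of the lattice generators.
2. A closed formula for the Yang–Baxter operator (Lemma 2) replaces the separate computations of its values.
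3. The constant in the embedding of [K, Theorem 4.8] needs a correction. We prove the theorem with the correct constant and show in §7 that it is forced.

**Borrowed ideas.** Products of currents along a $q$-string come from [DM, DF] and, classically, from [LP]. The operators $Z_\lambda$ in §5 follow Lepowsky and Wilson [LW]. Lemma 2 is modelled on the Cartan factor of the universal $R$-matrix [KT]. Lemmas 4 and 5 are essentially in [K1, K2], and the series $W_i(z)$ and the lifting argument in §6 are from [K]. All of these are proved here. The outside results we use are stated in §2.

## 2. Setting and statement

### Conventions

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix and $r$ the lacing number. Long roots have square length $2$. Put $r_i=r$ if $\alpha_i$ is long and $r_i=1$ otherwise. Set
$$q=e^\hbar,\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad [n]_i=\frac{[r_in]}{[r_i]},\qquad B_{ij}=[r_ia_{ij}],$$
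$$N=r\ell,\qquad k_i=N/r_i,\qquad t_i=2r_i\hbar,$$
$$f(z)=e^{z/2}-e^{-z/2},\qquad f_0(z)=f(z)/z,\qquad \kappa=f'/f .$$
When $i$ is clear we write $k,t$ for $k_i,t_i$. Thus $kt=2N\hbar$ and $[n]_i=f(nt)/f(t)$.

Finiteness and truncation conditions are always understood modulo each power of $\hbar$. We expand $g(z\pm w+c)$, where $c\in\hbar\mathbb C[[\hbar]]$, in nonnegative powers of $w$ and $c$. A power series $\phi$ can be evaluated at such a $c$, and $\operatorname{Res}_z\phi(z)/f(z-c)=\phi(c)$.

For $\chi(q)$ regular at $q=1$, put $\chi\star\phi=\chi(e^{\hbar\,d/dz})\phi$. If $\chi(1)=0$, then $\chi\star\log f$ lies in $\hbar\mathbb C((z))[[\hbar]]$. For $\chi=\sum n_mq^m\in\mathbb Z[q^{\pm1}]$, put $f^\chi(z)=\prod f(z+m\hbar)^{n_m}$.

In an $\hbar$-adic quantum vertex algebra with translation operator $\partial$, we write
$$u(z)=Y(u,z)=\sum u_nz^{-n-1},\qquad u[\phi]=\operatorname{Res}_y\phi(y)u(y).$$
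Here $\phi$ is a power series in $y$ whose coefficients may depend on other variables.

We use the following standard facts [Li, §§2, 4]. Suppose that $u(z)v(w)=\sum_j g_j(z-w)A_j(z,w)$, where each $A_j(z,w)$, applied to any vector, has its powers of both $z$ and $w$ bounded below. Then associativity says
$$Y(u(y)v,w)=\sum_j g_j(y)A_j(w+y,w).\tag{2.1}$$
If the Yang–Baxter operator satisfies $S(z)(v\otimes u)=\sum_j g_j(z)\,v^j\otimes u^j$, then
$$u(z)v(w)-\sum_jg_j(w-z)v^j(w)u^j(z)=\sum_{n\ge0}Y(u_nv,w)\frac{\partial_w^n}{n!}z^{-1}\delta(w/z),\tag{2.2}$$
$$u(z)v=\sum_jg_j(-z)e^{z\partial}v^j(-z)u^j.\tag{2.3}$$
Taking the residue of (2.2) against $\phi(z)$ gives
$$u[\phi]\,v(w)=\sum_jv^j(w)\,u^j[\phi(y)g_j(w-y)]+Y\big(u[\phi(y+w)]v,w\big).\tag{2.4}$$

A submodule $M$ is *saturated* if $\hbar v\in M$ implies $v\in M$. The subalgebra generated by a set is the smallest closed saturated subalgebra containing it. The commutant $\operatorname{Com}(M)$ consists of the vectors whose fields commute with those of $M$. By (2.1) it is a closed saturated subalgebra.

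### The quantum affine vertex algebra

Let $L=L^\ell_{\hat{\mathfrak g},\hbar}$ be the $\hbar$-adic quantum vertex algebra of [K1], with generators $h_i,x_i^\pm$. It is topologically free and $L/\hbar L=\bar L$. The $x_i^\pm$ reduce to the Chevalley generators, and $h_i$ reduces to $r_i\alpha_i^\vee$. Put
$$\kappa_{ij}=q^NB_{ij}\star\kappa,\qquad \rho_{ij}=[N]\star\kappa_{ij},\qquad \zeta(z)=f(z-t)/f(z),$$
$$\tilde h_i=-q^{-N\partial}\frac{q^\partial-q^{-\partial}}{\partial}h_i,\qquad \theta_i=\Big(\frac{f_0((k+1)t)}{f_0((k-1)t)}\Big)^{1/2},\qquad E_i=\theta_i\exp\big((\tilde h_i)_{-1}\big)\mathbf 1 .$$
We need the following defining relations:
$$[h_i(z),h_j(w)]=\partial_w\rho_{ij}(z-w)-\partial_z\rho_{ij}(w-z),\tag{R1}$$
$$[h_i(z),x_j^\pm(w)]=\pm\big(\kappa_{ij}(z-w)+\kappa_{ij}(w-z)\big)x_j^\pm(w),\tag{R2}$$
$$\zeta(z-w)x_i^\pm(z)x_i^\pm(w)=\zeta(w-z)x_i^\pm(w)x_i^\pm(z),\tag{R3}$$
$$x_i^+[\phi]\,x_i^-=\big(\phi(0)\mathbf 1-\phi(-kt)E_i\big)/f(t),\tag{R4}$$
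$$(x_i^\pm)_{-1}^{k+1}\mathbf 1=0.\tag{R5}$$
Relation (R4) says that $z(z+kt)x_i^+(z)x_i^-$ is a power series, and prescribes $(x_i^+)_0x_i^-$ and $(x_i^+)_1x_i^-$. This is the form used in [K, §§6–7]. The sign of the last product, misprinted in [K, §3], is forced by the classical limit.

Let $L'$ be the algebra of level $\ell'$, and let $N'=r\ell'$. The operator $S=S_{\ell,\ell'}$ on $L\hat\otimes L'$ is defined in [K1, K2]. For $\ell'=\ell$ it is the Yang–Baxter operator of $L$. It fixes tensors with a factor $\mathbf 1$ and satisfies the hexagon identities
$$\begin{aligned}S(z)Y^{12}(w)&=Y^{12}(w)S^{23}(z)S^{13}(z+w),\\ S(z)Y^{23}(w)&=Y^{23}(w)S^{12}(z-w)S^{13}(z).\end{aligned}\tag{2.5}$$
With $s_{ij}=(q^{-1}-q)B_{ij}\star\log f$, its values on generators are
$$\begin{aligned}
S(x_j^{\epsilon}\otimes x_i^{\epsilon'})&=e^{\epsilon\epsilon's_{ij}}\,x_j^\epsilon\otimes x_i^{\epsilon'},\\
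(S-1)(h_j\otimes x_i^\pm)&=\pm([N]\star s_{ij}')\,\mathbf 1\otimes x_i^\pm,\\
(S-1)(x_j^\pm\otimes h_i)&=\mp([N']\star s_{ij}')\,x_j^\pm\otimes\mathbf 1,\\
(S-1)(h_j\otimes h_i)&=-([N][N']\star s_{ij}'')\,\mathbf 1\otimes\mathbf 1 .
\end{aligned}\tag{2.6}$$

### The quantum lattice vertex algebra

The lattice $\Lambda=\sqrt\ell\,Q_L$ has basis $\beta_i=\sqrt\ell\,\alpha_i^\vee$. Put
$$C_{ij}=\frac{B_{ij}[N]}{[r_i][r_j]}=[a_{ij}]_i[k_j]_j,\qquad F_{ij}=f^{\,q^NC_{ij}}.$$
Then $C_{ij}(1)=\langle\beta_i,\beta_j\rangle$. Extend $F_{ij}$ bimultiplicatively to $F_{\lambda\mu}=F_{\mu\lambda}$ for $\lambda,\mu\in\Lambda$, and put $\gamma_{\lambda\mu}=F_{\lambda\mu}'/F_{\lambda\mu}$.

The twisted group algebra $\mathbb C_\epsilon[\Lambda]$ has basis $\{e_\mu\}$. It is presented by the generators $e_{\pm\beta_i}$ and the relations
$$e_\lambda e_{-\lambda}=1,\qquad e_\lambda e_\mu=(-1)^{\langle\lambda,\mu\rangle}e_\mu e_\lambda\qquad(\lambda,\mu\in\{\pm\beta_i\}).\tag{2.7}$$
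Let $(V_\Lambda,Y_\Lambda)$ be the usual lattice vertex algebra. Define series $\eta_\lambda^j$ and operators $\Phi_\lambda$ by
$$\sum_j\eta^j_\lambda(z)\langle\beta_j,\mu\rangle=\log\big(z^{-\langle\lambda,\mu\rangle}F_{\lambda\mu}(z)\big)\quad(\mu\in\Lambda),$$
$$\Phi_\lambda(z)=\sum_j\operatorname{Res}_y\eta_\lambda^j(z-y)Y_\Lambda(\beta_j,y).$$
The quantum lattice vertex algebra $V=V_\Lambda^{\eta_\ell}$ of [K], an instance of the construction in [JKLT], is the space $V_\Lambda[[\hbar]]$. It is generated by the $\beta_i$ and $e_{\pm\beta_i}$, with fields
$$Y_V(\beta_i,z)=Y_\Lambda(\beta_i,z)+\Phi'_{\beta_i}(z),\qquad Y_V(e_{\pm\beta_i},z)=Y_\Lambda(e_{\pm\beta_i},z)\exp\Phi_{\pm\beta_i}(z).\tag{2.8}$$
Its Yang–Baxter operator is given on generators by (2.6), with three changes. The vectors $h_i,x_i^\pm$ become $\beta_i,e_{\pm\beta_i}$, the factors $[N],[N']$ are omitted, and $s_{ij}$ becomes
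$$[k_i]_i[k_j]_j\star s_{ij}=(q^{-N}-q^N)C_{ij}\star\log f.\tag{2.9}$$

### The theorem

Write $[n]_{q^\partial}$ for $[n]$ with $q$ replaced by $q^\partial$. Define
$$b_i=[r_i]_{q^\partial}^{-1}h_i,\qquad d_i=[k]_i!\prod_{m=1}^{k-1}f_0(mt),\qquad u_i^\pm=d_i^{-1}q^{(r_i-N)\partial}(x_i^\pm)_{-1}^{k}\mathbf 1,$$
$$A_i(z)=\Big(\frac{1-e^{z\partial}}{\partial\,[N]_{q^\partial}}h_i\Big)_{-1},\qquad W_i(z)=e^{A_i(z)}x_i^+(z)x_i^--\frac1{f(t)}\Big(\frac1z-\frac{\theta_i}{z+kt}\Big)\mathbf 1 .$$

**Theorem 1** ([K, Theorems 4.8, 5.9, 5.10], with the constant corrected). *Let $K=\operatorname{Com}\{h_i: i\in I\}\subset L$.*

*(a) There is a unique embedding $\psi:V\to L$ of $\hbar$-adic quantum vertex algebras with $\psi(\beta_i)=b_i$ and $\psi(e_{\pm\beta_i})=u_i^\pm$.*

*(b) We have $K=\{v:(h_i)_nv=0\text{ for all }i\in I,\ n\ge0\}$ and $K/\hbar K=\bar K$. Every $S_{\ell,\ell'}(z)$ is the identity on $K\hat\otimes L'$, so $K$ is a quantum vertex subalgebra and an $\hbar$-adic vertex algebra. The series $W_i(z)$ lie in $K[[z]]$, and the vectors $W_i(0)$, $W_i(-2r\ell\hbar)$ generate $K$.*

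*(c) $\operatorname{Com}(\psi V)=K$ and $\operatorname{Com}(K)=\psi V$.*

We use three classical facts.

**(C1)** In the simple vertex operator algebra $\bar L$, if $u,v\neq0$ then $Y(u,z)v\ne0$ [DL, Proposition 11.9].

**(C2)** The algebra $\bar K$ is generated by the following vectors, where $i\in I$, $H=\alpha_i^\vee$ and $x^\pm=x_i^\pm$ ([DW1], [DR, Proposition 4.1]):
$$W_i^2=\big(2k\,x^+_{-1}x^-_{-1}-H_{-1}^2-kH_{-2}\big)\mathbf 1,$$
$$W_i^3=\big(k^2H_{-3}+3kH_{-2}H_{-1}+2H_{-1}^3-6kH_{-1}x^+_{-1}x^-_{-1}+3k^2x^+_{-2}x^-_{-1}-3k^2x^+_{-1}x^-_{-2}\big)\mathbf 1 .$$

**(C3)** The commutant of $\bar K$ in $\bar L$ is the lattice algebra $V_\Lambda$ [DW2]. As a module for the Cartan currents, it is the direct sum of one irreducible Fock module of each weight in $\ell Q_L$.

## 3. The Cartan currents

For a power series $\phi$ we have $\operatorname{Res}_z\phi(z)\kappa(z-w+c)=\phi(w-c)$, while $\kappa(w-z+c)$ has no negative powers of $z$. Put $\phi_{ij}=q^{-N}B_{ij}\star\phi$. Then (R1) and (R2) give
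$$\big[h_i[\phi],x_j^\pm(w)\big]=\pm\phi_{ij}(w)x_j^\pm(w),\qquad \big[h_i[\phi],h_j(w)\big]=([N]\star\phi_{ij}')(w).\tag{3.1}$$
So the operators $h_i[\phi]$ commute with each other and preserve the span $U$ of $\mathbf 1$ and the generators. For $v\in U$ they satisfy
$$\big[h_i[\phi],v(w)\big]=Y\big(h_i[\phi(y+w)]v,w\big).\tag{3.2}$$

**Lemma 2.** *We have $S_{\ell,\ell'}(z)=\exp T(z)$, where*
$$T(z)=\sum_{m,n\in I}\operatorname{Res}_y\operatorname{Res}_w\sigma_{mn}(z+y-w)\,h_m(y)\otimes h_n(w)$$
*and $\sigma_{mn}=q^{N-N'}(q^{-1}-q)(B^{-1})_{mn}\star\log f$.*

*Proof.* The operator $T$ is divisible by $\hbar$ and kills tensors with a factor $\mathbf 1$. To compute it on generators, apply (3.1) to $\mathbf 1$ and set $w=0$.

- A first factor $x_j^\pm$ is preserved, and acts on $\sigma_{mn}$ by $\pm q^{-N}B_{mj}$.
- A first factor $h_j$ becomes $\mathbf 1$, and acts by $q^{-N}B_{mj}[N]\,d/dz$.
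- Second factors $x_i^\pm$ and $h_i$ behave in the same way, and act by $\pm q^{N'}B_{ni}$ and $-q^{N'}B_{ni}[N']\,d/dz$.

Since $B$ is symmetric, summing over $m,n$ shows that $e^T$ has the values (2.6).

By (3.2), $T(z)Y^{12}(w)=Y^{12}(w)\big(T^{23}(z)+T^{13}(z+w)\big)$ when the first factor lies in $U$, and the two summands commute. So $e^T$ satisfies the first identity in (2.5) on such tensors. Likewise it satisfies the second identity when the middle factor lies in the corresponding span $U'\subset L'$.

Monomials in the modes of the generators, applied to $\mathbf 1$, span $L$ and $L'$ topologically. Induction on their length, using the second identity, gives $S=e^T$ on $U\otimes L'$. The same induction with the first identity gives $S=e^T$ everywhere. ∎

For $h$ in the closed span of the vectors $\partial^nh_i$, define
$$h^-(z)=h[\kappa(z-y)],\qquad h^+(z)=h(z)-h^-(z).$$
Then $h^-(z)$ maps $L$ to $L\hat\otimes\mathbb C((z))[[\hbar]]$ and kills $\mathbf 1$. Since $\kappa(z)-z^{-1}$ is a power series, so is $h^+(z)$. We also have $[\partial,h^\pm(z)]=(\partial h)^\pm(z)=\partial_zh^\pm(z)$.

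Formula (3.1) gives the commutators with $h_i^-$, and subtracting them from (R1) and (R2) gives the others:
$$\begin{gathered}{}[h_i^\pm(z),h_j^\pm(w)]=0,\qquad [h_i^-(z),h_j^+(w)]=\partial_w\rho_{ij}(z-w),\\
[h_i^-(z),x_j^\pm(w)]=\pm\kappa_{ij}(z-w)x_j^\pm(w),\qquad [h_i^+(z),x_j^\pm(w)]=\pm\kappa_{ij}(w-z)x_j^\pm(w).\end{gathered}\tag{3.3}$$

**Lemma 3.** *For all $v\in L$, we have $Y(h^+(0)v,w)=h^+(w)v(w)+v(w)h^-(w)$.*

*Proof.* By Lemma 2, the second tensor factor of $(S(z)-1)(v\otimes h)$ is $\mathbf 1$. Since $\mathbf 1[\phi]=0$ for every $\phi$, (2.4) gives $[h^-(z),v(w)]=Y(h^-(z-w)v,w)$. Hence
$$h(z)v(w)=h^+(z)v(w)+v(w)h^-(z)+Y(h^-(z-w)v,w).$$
Apply (2.1), subtract $Y(h^-(y)v,w)$ from both sides, and set $y=0$. ∎

## 4. A lowering formula

In this section we fix $i$ and mostly drop it from the notation. Put
$$g(z)=\frac{f(z+t)}{f(z-t)},\qquad \Gamma(z)=\exp\tilde h^+(z).$$
By (2.6), $S(z)(x^-\otimes x^+)=g(z)\,x^-\otimes x^+$. Since $(q-q^{-1})B_{ii}\star\log f=\log g$, the relations (3.3) give
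$$\begin{aligned}{}[\tilde h^-(z),x^-(w)]&=\log g(z-w)\,x^-(w),\\ [\tilde h^+(z),x^-(w)]&=\log g(w-z+kt)\,x^-(w),\\ [\tilde h^-(z),\tilde h^+(0)]&=\log g(z)-\log g(z+kt).\end{aligned}\tag{4.1}$$

**Lemma 4.** *We have $E=\Gamma(0)\mathbf 1$ and $Y(E,w)=\Gamma(w)\exp\tilde h^-(w)$.*

*Proof.* Write $\tilde h_{-1}=\tilde h^+(0)+M$, where $M$ is the constant term of $\tilde h^-(z)$. Then $M\mathbf 1=0$, and $[M,\tilde h^+(0)]$ is the constant term of the last line of (4.1). A series $\log\frac{z+c}{z+c'}$ has only negative powers of $z$, so in computing this constant term we may replace $f$ by the even function $f_0$. The result is $-2\log\theta$.

The Baker–Campbell–Hausdorff formula now gives $\exp(\tilde h_{-1})\mathbf 1=\theta^{-1}\Gamma(0)\mathbf 1$. This is the first claim. The second follows by iterating Lemma 3. ∎

Let $x(z)$ be any field on $L$ satisfying (R3). The product
$$X(z_1,\dots,z_n)=\prod_{m<m'}\zeta(z_m-z_{m'})\;x(z_1)\cdots x(z_n)$$
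is symmetric in its variables. On any vector its powers of $z_n$ are bounded below, so the same is true of every variable. We may therefore define
$$X_n(z)=X(z,z+t,\dots,z+(n-1)t).$$

**Lemma 5.** *Suppose $x(z)v\in L[[z]]$. Then $X_n(z)v\in L[[z]]$, and the constant terms $v_n$ of these series satisfy*
$$x(w)v_n=\frac{f(w)}{f(w-nt)}P_n(w),\qquad P_n(w)\in L[[w]],\qquad P_n(nt)=v_{n+1}.\tag{4.2}$$
*In particular $v_{n+1}=\operatorname{Res}_w x(w)v_n/f(w)$. For $x=x^\pm$ and $v=\mathbf 1$, write $p_n^\pm$ for $v_n$. Then*
$$Y(p_n^\pm,z)=X_n(z),\qquad (x^\pm)_{-1}^n\mathbf 1=\prod_{m=1}^{n-1}f_0(mt)\;p_n^\pm.\tag{4.3}$$

*Proof.* The series $X(z_1,\dots,z_n)v$ has no negative powers of $z_n$, so by symmetry it is a power series in all the variables. The product of the factors $\zeta$ along a string telescopes:
$$x(w)X_n(z)=\frac{f(w-z)}{f(w-z-nt)}X(w,z,z+t,\dots,z+(n-1)t).$$
Applying this to $v$ and setting $z=0$ gives (4.2).

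If $Y(p_n^\pm,z)=X_n(z)$, the same identity and (2.1) give
$$Y(x^\pm(y)p_n^\pm,z)=\frac{f(y)}{f(y-nt)}X(z+y,z,\dots,z+(n-1)t).$$
Dividing by $f(y)$ and taking the residue gives $Y(p_{n+1}^\pm,z)=X_{n+1}(z)$. Finally, dividing (4.2) by $w$ and taking the residue gives $(x^\pm)_{-1}p_n^\pm=f_0(nt)p_{n+1}^\pm$. ∎

By (4.3) and (R5),
$$p_{k+1}^\pm=0,\qquad u^\pm=e^{-(k-1)t\partial/2}\,p_k^\pm/[k]_i!\,.\tag{4.4}$$

**Proposition 6 (lowering formula).** *Let $n\ge1$ and $c_n=(n-1-k)t$. For every power series $\phi$,*
$$x^+[\phi]\,p_n^-=\frac{[n]_i}{f(t)}\Big(\phi(0)\,e^{t\partial}-\phi(c_n)\,\Gamma((n-1)t)\Big)p_{n-1}^- .$$

*Proof.* Write $p_n=p_n^-$. The case $n=1$ is (R4) together with Lemma 4. Assume the formula for $n$. By (2.4) and (R4),
$$x^+[\phi]\,x^-(w)=x^-(w)\,x^+[\phi(y)g(w-y)]+\frac{\phi(w)-\phi(w-kt)Y(E,w)}{f(t)}.$$
Apply this to $p_n$ and use the induction hypothesis:
$$f(t)\,x^+[\phi]\,x^-(w)p_n=[n]_i\big(\phi(0)J_1-\phi(c_n)J_2\big)+\phi(w)p_n-\phi(w-kt)J_3.\tag{4.5}$$
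Here, by (4.1), (4.2) and Lemma 4,
$$\begin{aligned}
J_1&=g(w)\,x^-(w)e^{t\partial}p_{n-1}=\frac{f(w+t)}{f(w-nt)}\,e^{t\partial}P_{n-1}(w-t),\\
J_2&=g(w-c_n)\,x^-(w)\Gamma((n-1)t)p_{n-1}=\frac{f(w)}{f(w-(n-1)t)}\,\Gamma((n-1)t)P_{n-1}(w),\\
J_3&=Y(E,w)p_n=\prod_{m=0}^{n-1}g(w-mt)\,\Gamma(w)p_n=\frac{f(w)f(w+t)}{f(w-(n-1)t)f(w-nt)}\,\Gamma(w)p_n .
\end{aligned}$$
Multiply (4.5) by $f(w-(n-1)t)f(w-nt)$. Every term becomes a power series in $w$, so we may set $w=nt$. The terms with $J_2$ and $\phi(w)p_n$ vanish. Using (4.2) on the left, we are left with
$$f(t)^2f(nt)\,x^+[\phi]\,p_{n+1}=f(nt)f((n+1)t)\Big(\phi(0)e^{t\partial}-\phi(c_{n+1})\Gamma(nt)\Big)p_n .$$
Since $L$ is torsion-free, this is the formula for $n+1$. ∎

**Corollary 7.** *We have (i) $\partial u^-=-b^+(0)u^-$, and (ii) $F_{ii}(z)\,u^+(z)u^-\in\mathbf 1+zL[[z]]$.*

*Proof.* (i) Take $n=k+1$ and $\phi=1$. Since $p_{k+1}^-=0$, we get the difference equation
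$$e^{t\partial}p_k^-=\Gamma(kt)p_k^- .$$
By (4.4) it can be written as $e^{t\partial}u^-=\Gamma((k+1)t/2)u^-$. The definitions of $\tilde h$ and $b$ give
$$\tilde h^+(z)=-\int_{z-(k+1)t/2}^{z-(k-1)t/2}b^+(y)\,dy.$$
Hence $\exp\big(\int_0^tb^+(y)\,dy\big)e^{t\partial}u^-=u^-$.

Put $D=\partial+b^+(0)$. Then $\exp\big(\int_0^zb^+(y)\,dy\big)e^{z\partial}=e^{zD}$, because both sides solve $\Theta'=\Theta D$ with $\Theta(0)=1$. So $(e^{tD}-1)u^-=0$. The operator $(e^{tD}-1)/tD$ is congruent to $1$ modulo $\hbar$, hence invertible. Therefore $Du^-=0$.

(ii) The field $x(z)=f(z)f(z+t)x^+(z)$ also satisfies (R3). Since $c_k=-t$, Proposition 6 shows that $x(z)p_k^-$ is a power series. So Lemma 5 applies to this field with $v=p_k^-$, and gives $v_{n+1}=x^+[f(y+t)]v_n$. We claim that
$$v_n=\prod_{m=1}^n[m]_i[k-m+1]_i\;e^{nt\partial}p^-_{k-n}\qquad(0\le n\le k).$$
Indeed, $x^+[f(y+t)]\,e^{nt\partial}=e^{nt\partial}x^+[f(y+(n+1)t)]$, and $f(y+(n+1)t)$ vanishes at $y=c_{k-n}$. Only the first term in Proposition 6 survives, and it contributes the factor $[n+1]_i[k-n]_i\,e^{t\partial}$. This proves the claim. In particular $v_k=([k]_i!)^2\mathbf 1$.

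Now $\prod_{m=0}^{k-1}f(z+mt)f(z+(m+1)t)=F_{ii}(z)$. By (4.3), the string field $X_k(z)$ of $x(z)$ is therefore $F_{ii}(z)Y(p_k^+,z)$. So $F_{ii}(z)Y(p_k^+,z)p_k^-$ is a power series with constant term $([k]_i!)^2\mathbf 1$. Apply the automorphism $e^{-(k-1)t\partial/2}$ and use (4.4). ∎

## 5. The lattice subalgebra

Extend $b_{\beta_i}=b_i$ additively to $b_\nu$ for $\nu\in\Lambda$, and put $u_{\pm\beta_i}=u_i^\pm$. In this section $\lambda$ and $\lambda'$ range over $\{\pm\beta_i\}$.

By (4.3) and (4.4), the field $u_j^\pm(w)$ is a product of currents at $k_j$ points with spacing $t_j$, centred at $w$. Summing a function over these points applies the operator $[k_j]_j\star$. Thus (3.3) gives
$$\begin{aligned}{}[b_\nu^-(z),b_\mu^+(w)]&=\partial_w\gamma_{\nu\mu}(z-w),\\ [b_\nu^-(z),u_\lambda(w)]&=\gamma_{\nu\lambda}(z-w)u_\lambda(w),\\ [b_\nu^+(z),u_\lambda(w)]&=\gamma_{\nu\lambda}(w-z)u_\lambda(w).\end{aligned}\tag{5.1}$$
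In the same way (3.1) gives
$$h_m[\phi]u_j^\pm=\pm([k_j]_j\star\phi_{mj})(0)\,u_j^\pm,\qquad h_m[\phi]b_j=([k_j]_j\star\phi'_{mj})(0)\,\mathbf 1 .$$
Insert these in Lemma 2 and compare with (2.9). We find:

> $(\ast)$ The operator $S$ acts on pairs of the vectors $b_i,u_i^\pm$ by the formulas that define the Yang–Baxter operator of $V$ on $\beta_i,e_{\pm\beta_i}$.

In particular,
$$S(z)(u_{\lambda'}\otimes u_\lambda)=(-1)^{\langle\lambda,\lambda'\rangle}\frac{F_{\lambda\lambda'}(-z)}{F_{\lambda\lambda'}(z)}\,u_{\lambda'}\otimes u_\lambda.\tag{5.2}$$

For $\mu\in\Lambda$ define
$$\Omega_\mu=\{v\in L: b_\nu^-(z)v=\gamma_{\nu\mu}(z)v\text{ for all }\nu\in\Lambda\},\qquad G_\mu(z)=\exp\int_0^zb_\mu^+(y)\,dy .$$
Each $\Omega_\mu$ is saturated. We have $\mathbf 1\in\Omega_0$, and $u_\lambda\in\Omega_\lambda$ by (5.1).

**Lemma 8.** *There are linear maps $Z_\lambda:\Omega_\mu\to\Omega_{\lambda+\mu}$ such that*
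$$u_\lambda(z)v=F_{\lambda\mu}(z)G_\lambda(z)Z_\lambda v\qquad(v\in\Omega_\mu).\tag{5.3}$$
*They satisfy $Z_\lambda Z_{-\lambda}\mathbf 1=\mathbf 1$ and $Z_\lambda Z_{\lambda'}=(-1)^{\langle\lambda,\lambda'\rangle}Z_{\lambda'}Z_\lambda$.*

*Proof.* Suppose first that
$$\partial u_\lambda=b_\lambda^+(0)u_\lambda.\tag{5.4}$$
For $v\in\Omega_\mu$, Lemma 3 then gives
$$\partial_z\,u_\lambda(z)v=\big(b_\lambda^+(z)+\gamma_{\lambda\mu}(z)\big)u_\lambda(z)v .$$
So $F_{\lambda\mu}(z)^{-1}G_\lambda(z)^{-1}u_\lambda(z)v$ does not depend on $z$. Call it $Z_\lambda v$. By (5.1),
$$[b_\nu^-(y),G_\lambda(z)]=\big(\gamma_{\nu\lambda}(y-z)-\gamma_{\nu\lambda}(y)\big)G_\lambda(z).$$
Together with the second line of (5.1), this gives $Z_\lambda v\in\Omega_{\lambda+\mu}$. Thus (5.4) implies (5.3).

For $\lambda=-\beta_i$, equation (5.4) is Corollary 7(i). We deduce it for $\lambda=\beta_i$. Corollary 7(ii), (2.3) and (5.2) show that $F_{ii}(z)u_i^-(z)u_i^+$ also lies in $\mathbf 1+zL[[z]]$. Hence (5.3) for $-\beta_i$ reads
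$$u_i^-(z)u_i^+=F_{ii}(z)^{-1}G_{-\beta_i}(z)\mathbf 1 .$$
Using $[\partial,G_\mu(z)]=(b_\mu^+(z)-b_\mu^+(0))G_\mu(z)$ and the last line of (5.1), we obtain
$$u_i^-(z)\,\partial u_i^+=(\partial-\partial_z)\big(u_i^-(z)u_i^+\big)=\Big(b_i^+(0)+\frac{F_{ii}'(z)}{F_{ii}(z)}\Big)u_i^-(z)u_i^+=u_i^-(z)\,b_i^+(0)u_i^+ .$$
So $u_i^-(z)$ kills $(\partial-b_i^+(0))u_i^+$. By Corollary 7(ii), $u_i^-\notin\hbar L$. If $(\partial-b_i^+(0))u_i^+$ were nonzero, we could divide it by a maximal power of $\hbar$ and reduce modulo $\hbar$, contradicting (C1). This proves (5.4) and (5.3) for all $\lambda$.

Comparing constant terms now gives $Z_\lambda\mathbf 1=u_\lambda$ and $Z_\lambda u_{-\lambda}=\mathbf 1$. This is the first relation.

For the second, (5.1) gives
$$u_\lambda(z)G_{\lambda'}(w)=\frac{F_{\lambda\lambda'}(z-w)}{F_{\lambda\lambda'}(z)}G_{\lambda'}(w)u_\lambda(z).$$
Hence, for $v\in\Omega_\mu$,
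$$u_\lambda(z)u_{\lambda'}(w)v=F_{\lambda\lambda'}(z-w)F_{\lambda\mu}(z)F_{\lambda'\mu}(w)G_\lambda(z)G_{\lambda'}(w)\,Z_\lambda Z_{\lambda'}v .$$
Substitute this, the same formula in the opposite order, and (5.2) into (2.2). Modulo any power of $\hbar$, multiplication by a high power of $z-w$ kills the right side of (2.2) and makes the two expansions of $F_{\lambda\lambda'}(z-w)$ agree. Cancelling the common invertible factors leaves $Z_\lambda Z_{\lambda'}v=(-1)^{\langle\lambda,\lambda'\rangle}Z_{\lambda'}Z_\lambda v$. ∎

**Proof of Theorem 1(a).** The $Z_\lambda$ act on the external direct sum $\bigoplus_\mu\Omega_\mu$. Each $Z_\lambda Z_{-\lambda}$ commutes with all of them and fixes $\mathbf 1$. So they satisfy (2.7) on the subspace that they generate from $\mathbf 1$. This gives a linear map $\psi:\mathbb C_\epsilon[\Lambda]\to L$ with
$$\psi(1)=\mathbf 1,\qquad \psi(e_\mu)\in\Omega_\mu,\qquad \psi(e_\lambda e_\mu)=Z_\lambda\psi(e_\mu).$$
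On $V$, put $\beta_i^+(z)=\sum_{n\ge1}\beta_i(-n)z^{n-1}$, using the classical creation operators, and put $\beta_i^-(z)=Y_V(\beta_i,z)-\beta_i^+(z)$. The space $V_\Lambda$ is freely generated from $\mathbb C_\epsilon[\Lambda]$ by the commuting operators $\beta_i(-n)$. The coefficients of the $b_i^+(z)$ also commute. So $\psi$ extends uniquely to a $\mathbb C[[\hbar]]$-linear map $V\to L$ with $\psi\beta_i^+(z)=b_i^+(z)\psi$.

The definition (2.8) replaces $z^{\langle\lambda,\mu\rangle}$ by $F_{\lambda\mu}(z)$ in the usual lattice formulas. Explicitly,
$$[\beta_i^-(z),\beta_j^+(w)]=\partial_w\gamma_{\beta_i\beta_j}(z-w),\qquad \beta_i^-(z)e_\mu=\gamma_{\beta_i\mu}(z)e_\mu,$$
$$[\beta_j^+(w),Y_V(e_\lambda,z)]=\gamma_{\beta_j\lambda}(z-w)Y_V(e_\lambda,z),\qquad Y_V(e_\lambda,z)e_\mu=F_{\lambda\mu}(z)\exp\Big(\int_0^z\lambda^+(y)\,dy\Big)e_\lambda e_\mu .$$
These four formulas determine the generating fields on all of $V$. By (5.1), (5.3) and the definition of $\Omega_\mu$, the corresponding formulas hold in $L$. So $\psi$ intertwines $Y_V(\beta_i,z)$ with $b_i(z)$, and $Y_V(e_\lambda,z)$ with $u_\lambda(z)$.

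Since these fields generate $V$, (2.1) shows that $\psi$ is a homomorphism. It has the required values on the generators, and these determine it. By $(\ast)$ it intertwines the Yang–Baxter operators on generators. The induction with (2.5) used in Lemma 2 extends this to all of $V\hat\otimes V$.

It remains to prove injectivity. Let $\bar\psi:V_\Lambda\to\bar L$ be the reduction of $\psi$. Modulo $\hbar$ the $\eta_\lambda^j$ are power series, so $Y_V(\beta_i,z)$ has the classical singular part. Hence $\ker\bar\psi$ is stable under all the operators $\beta_i(n)$. The space $V_\Lambda$ is a direct sum of pairwise nonisomorphic irreducible Fock modules, so a nonzero kernel would contain some $e_\mu$. But $\psi(e_\mu)\notin\hbar L$, because $\Omega_\mu$ is saturated and a product of the $Z_\lambda$ takes $\psi(e_\mu)$ to $\pm\mathbf 1$. So $\bar\psi$ is injective. Therefore $\psi$ is injective and has closed image. ∎

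## 6. The commutants

We use the following *lifting principle*. Let $M\subset M'$ be submodules of $L$ with the same image in $\bar L$. If $M$ is closed and $M'$ is saturated, then $M=M'$. Indeed $M'=M+\hbar M'$, and we can iterate.

**Proof of Theorem 1(b).** The singular part of $h_i^-(z)$ is that of $h_i(z)$. So $\Omega_0$ is the joint kernel of the operators $(h_i)_n$ with $n\ge0$. If $v\in K$, then $h_i[\phi]v(w)\mathbf 1=v(w)h_i[\phi]\mathbf 1=0$, and so $v\in\Omega_0$.

Conversely, let $v\in\Omega_0$. By Lemma 2, $S_{\ell,\ell'}(z)(v\otimes v')=v\otimes v'$ for all $v'\in L'$. So (2.2) gives, for any $u\in L$,
$$u(z)v\in L[[z]]\quad\Longrightarrow\quad[u(z),v(w)]=0.\tag{6.1}$$
Taking $u=h_i$ shows that $K=\Omega_0$. Since $S$ is the identity on $K\hat\otimes K$, the fields of $K$ are mutually local modulo every power of $\hbar$.

We turn to $W_i(z)$. By (R4), the singular part of $x_i^+(z)x_i^-$ is $f(t)^{-1}\big(\mathbf 1/z-E_i/(z+kt)\big)$. Since $A_i(0)=0$ and $A_i(-kt)=-(\tilde h_i)_{-1}$, the singular part of $e^{A_i(z)}x_i^+(z)x_i^-$ is $f(t)^{-1}\big(1/z-\theta_i/(z+kt)\big)\mathbf 1$. So $W_i(z)$ is a power series. By (3.1),
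$$h_j[\phi]\,x_i^+(z)x_i^-=\big(\phi_{ji}(z)-\phi_{ji}(0)\big)x_i^+(z)x_i^-,\qquad \big[h_j[\phi],A_i(z)\big]=\phi_{ji}(0)-\phi_{ji}(z).$$
Hence $h_j[\phi]W_i(z)=0$, and $W_i(z)\in K[[z]]$.

Modulo $\hbar$, in the notation of (C2), the series $W_i(z)$ becomes
$$\exp\Big(-\sum_{n\ge1}\frac{H_{-n}z^n}{kn}\Big)\big(kz^{-2}+H_{-1}z^{-1}+x^+_{-1}x^-_{-1}+x^+_{-2}x^-_{-1}z+\cdots\big)\mathbf 1-kz^{-2}\mathbf 1 .$$
Its coefficients of $z^0$ and $z^1$ are
$$w_0=\Big(x^+_{-1}x^-_{-1}-\frac{H_{-1}^2}{2k}-\frac{H_{-2}}2\Big)\mathbf 1,$$
$$w_1=\Big(x^+_{-2}x^-_{-1}-\frac{H_{-1}x^+_{-1}x^-_{-1}}k+\frac{H_{-1}^3}{3k^2}-\frac{H_{-3}}3\Big)\mathbf 1 .$$
Thus $W_i^2=2kw_0$ and $W_i^3=3k^2(2w_1-\partial w_0)$.

Let $K'\subset K$ be the subalgebra generated by all the $W_i(0)$ and $W_i(-kt)$. It is saturated, so it contains $(W_i(0)-W_i(-kt))/kt$, which reduces to $w_1$. By (C2), the image of $K'$ in $\bar L$ contains $\bar K$. The image of $K$ lies in $\bar K$ by definition. The lifting principle gives $K'=K$. Since $K$ is saturated, $K/\hbar K=\bar K$. ∎

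**Proof of Theorem 1(c).** For $v\in K=\Omega_0$, formula (5.3) shows that $u_\lambda(z)v$ is a power series. By (6.1), $u_\lambda\in\operatorname{Com}(K)$. Also $b_i\in\operatorname{Com}(K)$, so $\psi V\subset\operatorname{Com}(K)$. Since $h_i=[r_i]_{q^\partial}b_i$ lies in $\psi V$,
$$K\subset\operatorname{Com}(\psi V)\subset\operatorname{Com}\{h_i:i\in I\}=K .$$

By (b), the image of $\operatorname{Com}(K)$ in $\bar L$ lies in the commutant of $\bar K$. The image of $\psi V$ is a submodule of that commutant for the Cartan currents. For each $\alpha\in Q_L$ it contains the nonzero vector $\bar\psi(e_{\sqrt\ell\alpha})$, which has weight $\ell\alpha$. By (C3) it is the whole commutant. The lifting principle gives $\psi V=\operatorname{Com}(K)$. ∎

## 7. The normalizing constant

In $V$, the series $F_{ii}(z)Y_V(e_{\beta_i},z)e_{-\beta_i}$ has constant term $\mathbf 1$. Suppose a homomorphism sends $e_{\pm\beta_i}$ to $\sqrt c\,q^{(r_i-N)\partial}(x_i^\pm)^k_{-1}\mathbf 1$. Then Corollary 7(ii) forces
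$$c=d_i^{-2}=\frac1{([k]_i!)^2\prod_{m=1}^{k-1}f_0(mt)^2}.$$
The value printed in [K, Theorem 4.8] is
$$c_{i,\ell}=\frac{f_0(kt)^{1/2}f_0((k-1)t)^{-1/2}}{([k]_i!)^2f_0(t)^{k-1/2}}.$$
The two agree for $k=1$. For $k\ge2$ they differ, because $\log f_0(z)=z^2/24+O(z^4)$ gives
$$c_{i,\ell}\,d_i^2=1+\frac{t^2}{12}\sum_{m=1}^{k-1}m^2+O(\hbar^4).$$

The discrepancy comes from [K, Lemma 6.16]. That lemma writes a field $Y(e^{\tilde h^+(a)}v,z)$ as $e^{\tilde h^+(z+a)}v(z)e^{\tilde h^-(z+a)}$ times a nontrivial scalar. Applying both sides to $\mathbf 1$ and setting $z=0$ shows that the scalar must be $1$. The two constants differ by a unit of $\mathbb C[[\hbar]]$, so the subalgebra $\psi V$ is the one considered in [K].
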